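\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\vn}{\varepsilon}
\newcommand{\con}{\overset{u}{\longleftrightarrow}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Connection probabilities in high excursion sets]{Exact asymptotics of connection probabilities in high excursion sets of smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We find the exact asymptotics of
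\[
\pk{0\text{ and }b\text{ lie in the same component of }\{X>u\}},\qquad u\to\infty,
\]
where $X$ is an isotropic Gaussian field on $\R^d$, $d\ge2$, with $C^2$ sample paths and decreasing covariance. Previously the logarithmic asymptotics was known. We prove that this probability is equivalent to $\det(\mathrm{Id}-Q)^{-(d-1)/2}$ times the probability that $X$ exceeds $u$ on the whole segment $[0,b]$. Here $Q$ is an explicit sub-Markov operator built from the equilibrium measure of the segment. For analytic covariances this gives a formula $cu^{-\gamma}e^{-Cu^2/2}$ at every distance. We also obtain the exact asymptotics of the one-arm probability and the limit law of the connecting ridge.

{\bf Key Words:} Gaussian random field; excursion set; connection probability; exact asymptotics; equilibrium measure; Fredholm determinant; Bargmann--Fock field.

{\bf AMS Classification:} Primary 60G15; secondary 60G60, 60G70

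\section{Introduction}

Let $X(x)$, $x\in\R^d$, $d\ge2$, be a centered Gaussian field with $C^2$ sample paths and covariance $\E{X(x)X(y)}=R(|x-y|)$, $R(0)=1$. Fix $L>0$ and put $b=Le$, where $e=(1,0,\ldots,0)$. The probability
\begin{equation}\label{eq:P}
P(u):=\pk{0\con b}
\end{equation}
that some continuous path joins $0$ to $b$ inside the excursion set $\{x:X(x)>u\}$ is the two-point function of level-set percolation. In extreme value theory it tells whether two exceedances of a high level belong to one cluster.

The tail of the supremum and the shape of a typical high cluster are well understood; see \cite{AT,AW,Pit} and, for recent results on cluster sizes, \cite{CHS}. A typical cluster has diameter of order $1/u$, so these results say little about \eqref{eq:P}. The problem of finding $P(u)$ for large $u$ was studied by Adler, Moldavskaya and Samorodnitsky \cite{AMS}, who describe it as a natural question that had eluded solution. They found the logarithmic asymptotics, which is governed by a path of minimal capacity. For an isotropic field with decreasing covariance the straight segment is such a path, and
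\begin{equation}\label{eq:log}
-\ln P(u)\sim\frac{C_L}{2}u^2,\qquad
\frac1{C_L}=\min_{\nu}\int_0^L\!\!\int_0^L R(|s-t|)\,\nu(ds)\nu(dt),
\end{equation}
with the minimum taken over probability measures. Throughout, $\sim$ means that the ratio tends to $1$ as $u\to\infty$. The capacity of a segment also gives the logarithmic decay of connection probabilities of strongly correlated fields when $u$ is fixed and $L\to\infty$; see \cite{GRS,MS}.

In dimension one there is only one path, and \eqref{eq:P} reduces to
\begin{equation}\label{eq:p}
p(u):=\pk{\min_{0\le s\le L}X(se)>u}.
\end{equation}
Exact asymptotics of $p(u)$ for very smooth processes were derived by Chakrabarty and Samorodnitsky \cite{CS}. High minima were studied further in \cite{WCS,HN,DHN}. All these works concern a prescribed set. For $d\ge2$ the event in \eqref{eq:P} is a union over an infinite-dimensional family of paths, and to our knowledge \eqref{eq:log} has not been improved.

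Our main result, Theorem \ref{th:main}, states that
\begin{equation}\label{eq:intro}
P(u)\sim D_L\,p(u),\qquad D_L=\det(\mathrm{Id}-Q)^{-(d-1)/2}\in[1,\infty),
\end{equation}
where $Q$ is an explicit trace class operator. The only assumption beyond smoothness and isotropy is the monotonicity condition \eqref{eq:A} below. Nothing is assumed about the optimal measure in \eqref{eq:log}, and \eqref{eq:intro} holds whether or not the asymptotics of $p(u)$ is known. If $R$ is analytic, then for every such $L$
\[
P(u)\sim c_LD_L\,u^{-\gamma}e^{-C_Lu^2/2}
\]
with explicit $c_L>0$ and $2\gamma\in\mathbb N$. Theorem \ref{th:arm} gives the exact asymptotics of the one-arm probability
\[
P_*(u):=\pk{0\con S_L},\qquad S_r:=\{x:|x|=r\},
\]
and Theorem \ref{th:law} describes the field conditioned on a connection.

Although the segment is the most likely path, the conditional probability that it lies in the excursion set, given a connection, tends to $1/D_L$. For the Bargmann--Fock field this limit is exponentially small in $(d-1)L$ for large $L$. The connection follows a random ridge at distance of order $1/u$ from the segment.

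The proof has two parts. We first show that moving from the segment to the ridge lowers the barrier in \eqref{eq:p} by $1/u$ times a quadratic function of the transversal gradient. This gradient is independent of the field on the segment. We then show that lowering the barrier by $g/u$ multiplies $p(u)$ asymptotically by $\exp(\int g\,d\mu)$, where $\mu$ is the equilibrium measure. The main difficulty is that $g$ is random and has only some exponential moments. We therefore need a bound that is uniform in $g$ and relative to the unknown quantity $p(u)$. It comes from concavity in $g$.

Section 2 contains the notation and the optimization problem. The main results and two special cases are stated in Section 3, and the theorems are proved in Section 4. The Appendix contains the proofs that concern the segment alone.

\section{Preliminaries}

Extend $R$ to an even function on $\R$. It is of class $C^4$, since $X$ has $C^2$ paths. We assume throughout that
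\begin{equation}\label{eq:A}
R'(r)<0\quad\text{for }0<r\le L,\qquad R(r)\le R(L)\quad\text{for }L\le r\le 2L.
\end{equation}
This holds for every $L$ for the Bargmann--Fock covariance $e^{-r^2/2}$, the Cauchy covariances $(1+r^2)^{-a}$, $a>0$, and the Mat\'ern covariances with smoothness parameter larger than $2$. For the random plane wave, $R=J_0$, it holds when $L$ is at most the first zero of $J_0$. By \eqref{eq:A},
\begin{equation}\label{eq:mono}
R(\rho)\le R(r)\quad\text{for }0\le r\le L,\ r\le\rho\le2L,
\end{equation}
and the inequality is strict if $r<\min(\rho,L)$.

Put $\beta=(d-1)/2$ and
\[
k(r)=-R'(r)/r,\qquad k(0)=-R''(0).
\]
Then $k>0$ on $[-L,L]$. For $s\in[0,L]$ let
\[
\xi(s)=X(se),\qquad G(s)=(\partial_2X,\ldots,\partial_dX)(se).
\]
Differentiating the covariance shows that $\xi$ and the $d-1$ components of $G$ are independent, and that each component of $G$ has covariance $k(s-t)$. In particular $k\in C^2$.

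The spectral measure of $X$ is rotation invariant and is not concentrated at the origin. Since $d\ge2$, the spectral measure of $\xi$ has a non-zero absolutely continuous part. The Fourier transform of a non-zero compactly supported distribution is entire, so it has isolated zeros. Consequently, any finite family of distinct variables $\xi^{(j)}(t)$, $j\le2$, is non-degenerate, and
\begin{equation}\label{eq:energy}
\cE(\nu):=\iint R(s-t)\,\nu(ds)\nu(dt)>0
\end{equation}
for every non-zero finite signed measure $\nu$ on $[0,L]$.

The next lemma describes the solution of the quadratic problem in \eqref{eq:log}. Its first part is classical; see \cite[Section 4]{AMS}. A proof is given in the Appendix.

\begin{lem}\label{lem:opt}
There is a unique finite measure $\mu\ge0$ on $[0,L]$ such that $w(s):=\int R(s-t)\,\mu(dt)$ satisfies
\begin{equation}\label{eq:KKT}
w\ge1\ \text{ on }[0,L],\qquad w=1\quad\mu\text{-a.e.}
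\end{equation}
We have $\mu([0,L])=\cE(\mu)=C_L$. Moreover, $w'(0)>0>w'(L)$ and
\[
m:=\mu(\{0\})=\mu(\{L\})>0.
\]
\end{lem}

We call $\Lambda=\{s\in[0,L]:w(s)=1\}$ the {\it contact set}, and we write $\mu^\circ$ for the restriction of $\mu$ to $(0,L)$. For $x\in\R^d$, $s\in[0,L]$ and $r\in(0,L]$ define
\begin{gather*}
f(x)=\int R(|x-te|)\,\mu(dt),\qquad \kappa(s)=\int k(s-t)\,\mu(dt),\\
\lambda(r)=\frac1r\int t\,k(r-t)\,\mu(dt).
\end{gather*}
The functions $\kappa$ and $\lambda$ are positive and of class $C^1$. Since $\lambda(r)=\kappa(r)+w'(r)/r$ and $w'$ vanishes at interior contact points,
\begin{equation}\label{eq:lk}
\lambda=\kappa\quad\text{on }\Lambda\cap(0,L).
\end{equation}

We use the Cameron--Martin formula and the following facts about a centered Gaussian element $W$ of a separable Banach space, with Cameron--Martin space $\cH$; see \cite{Bog} and \cite[Section 3.4]{DS}.
\begin{itemize}
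\item[(G1)] As $u\to\infty$, $W/u$ satisfies the large deviation principle with speed $u^2$ and rate $\frac12\|\cdot\|_\cH^2$, infinite outside $\cH$. Closed balls of $\cH$ are compact in the Banach space.
\item[(G2)] For a convex Borel set $A$, the map $g\mapsto\pk{W+g\in A}$ is log-concave.
\item[(G3)] (Fernique) $\E{e^{a\|W\|^2}}<\infty$ for some $a>0$.
\end{itemize}

\section{Main Results}

Let $\pi_L(ds)=\kappa(s)\mu^\circ(ds)$. On $L^2(\pi_L)$ define
\[
(Qg)(s)=\frac1{\kappa(s)}\int k(s-t)g(t)\,\mu^\circ(dt).
\]
This is the transition operator of a Markov chain that jumps from $s$ according to $k(s-t)\mu(dt)/\kappa(s)$ and is killed at the two endpoints. By Lemma \ref{lem:det} below, $Q$ is positive semi-definite, of trace class, and $\|Q\|<1$. Set
\[
D_L=\det(\mathrm{Id}-Q)^{-\beta}=\exp\Big(\beta\sum_{n\ge1}\frac{\operatorname{tr}Q^n}{n}\Big),
\]
with $D_L=1$ if $\mu^\circ=0$.

\begin{theo}\label{th:main}
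If \eqref{eq:A} holds, then as $u\to\infty$
\[
P(u)\sim D_L\,p(u),
\]
where
\begin{equation}\label{eq:Dbound}
\exp\Big(\beta k(0)\int\frac{d\mu^\circ}{\kappa}\Big)\le D_L<\infty.
\end{equation}
\end{theo}

\begin{remark}
By \eqref{eq:Dbound}, $P(u)\sim p(u)$ if and only if $\mu$ is carried by the two endpoints. Connections and segments are preserved by invertible linear maps, so the theorem also covers the anisotropic fields $x\mapsto X(Ax)$, $A\in GL_d(\R)$.
\end{remark}

Next we let the far endpoint move on the sphere $S_L$, whose surface area is denoted by $|S_L|$.

\begin{theo}\label{th:arm}
If \eqref{eq:A} holds, then as $u\to\infty$
\[
P_*(u)\sim|S_L|\Big(\frac{m\lambda(L)}{2\pi}\Big)^{\beta}u^{d-1}D_L\,p(u).
\]
\end{theo}

Let $T$ be the supremum of the levels at which $0$ and $b$ are connected, so that $\{T>u\}=\{0\con b\}$. When $X$ has a unique maximizer on $S_r$, let $h(r)\in\R^{d-1}$ consist of its last $d-1$ coordinates. Let $G^*$ be a centered Gaussian process on $[0,L]$ with $d-1$ independent components, each with covariance
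\begin{equation}\label{eq:kstar}
k(s-t)+\Big\langle\frac{k(s-\cdot)}{\kappa},(\mathrm{Id}-Q)^{-1}\frac{k(t-\cdot)}{\kappa}\Big\rangle_{L^2(\pi_L)}.
\end{equation}

\begin{theo}\label{th:law}
Assume \eqref{eq:A} and let $0<r_0<L$. Given $\{0\con b\}$, the function $h$ is defined and continuous on $[r_0,L]$ with probability tending to one, and
\[
\big(u(T-u),\,uh\big)\Longrightarrow\big(\mathsf e/C_L,\,G^*/\lambda\big)
\quad\text{in }\R\times C([r_0,L],\R^{d-1}).
\]
Here $\mathsf e$ is a unit exponential random variable independent of $G^*$.
\end{theo}

We now turn to cases in which $p(u)$ can be evaluated.

\subsection{Analytic covariances}

Suppose that $\Lambda$ is finite. This is automatic if $R$ is real analytic on $\R$, because $w$ is then analytic and $w'(0)\ne0$. Write $\mu_t=\mu(\{t\})$. As for the finite-dimensional quadratic program in \cite{DHJR}, we split the contact points into {\it essential} and {\it weakly essential} ones:
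\[
I=\{t\in\Lambda:\mu_t>0\},\qquad K=\Lambda\setminus I.
\]
The interior essential points are divided further into
\[
I_1=\{t\in I\cap(0,L):w''(t)>0\},\qquad I_2=\{t\in I\cap(0,L):w''(t)=0\}.
\]
Let $\varphi_Y$ be the density of $Y=(\xi(t),t\in I;\ \xi'(t),t\in I_2)$, and put $Z=\xi-\E{\xi\mid Y}$. With the convention $e^{-\infty}=0$, define
\[
J_t=\begin{cases}
\exp\Big(-\dfrac{\mu_tZ'(t)^2}{2w''(t)}\Big),&t\in I_1,\\[3mm]
\displaystyle\int_\R\exp\Big(\mu_t\inf_{\sigma\in\R}\Big(y\sigma+\frac{Z''(t)}2\sigma^2+\frac{w^{(4)}(t)}{24}\sigma^4\Big)\Big)dy,&t\in I_2,
\end{cases}
\]
and
\[
\gamma=\sharp I+\frac{\sharp I_2}2,\qquad
c_L=\frac{\varphi_Y(0)}{\prod_{t\in I}\mu_t}\,
\E{\prod_{t\in I_1\cup I_2}J_t\prod_{t\in K}\ind(Z(t)>0)}.
\]

\begin{korr}\label{cor:an}
If \eqref{eq:A} holds and $\Lambda$ is finite, then $0<c_L<\infty$ and, as $u\to\infty$,
\begin{align*}
P(u)&\sim c_LD_L\,u^{-\gamma}e^{-C_Lu^2/2},\\
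P_*(u)&\sim|S_L|\Big(\frac{m\lambda(L)}{2\pi}\Big)^\beta c_LD_L\,u^{d-1-\gamma}e^{-C_Lu^2/2}.
\end{align*}
\end{korr}

The corollary combines Theorems \ref{th:main} and \ref{th:arm} with the one-dimensional relation
\begin{equation}\label{eq:segment}
p(u)\sim c_Lu^{-\gamma}e^{-C_Lu^2/2}.
\end{equation}
In the non-degenerate case \eqref{eq:segment} goes back to \cite{CS}, and \cite{DHN} treats finite contact sets under local assumptions. Section \ref{ss:segment} contains a proof of the version used here. Note that $P(u)$ depends on the dimension asymptotically only through the power $\beta$ in $D_L$.

\subsection{The Bargmann--Fock field}

Let $R(r)=e^{-r^2/2}$ and put
\[
v=e^{-L^2/8},\qquad\theta=\frac{(1-v)(1+v)^2}{2v},\qquad\sigma_L^2=1-\frac{L^2v^2}{2(1-v^4)}.
\]
Numerically, $\theta=1$ at $L\approx2.21$ and $\theta=L^2/4$ at $L\approx3.93$. The corresponding one-dimensional problem was considered in \cite{AMS,CS}.

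\begin{korr}\label{cor:BF}
For every $L>0$ we have $\ln D_L\ge\beta(L/\sqrt{2\pi}-2)$. Furthermore, as $u\to\infty$:

(i). If $\theta<1$, then
\[
P(u)\sim\frac{(1+v^4)^2}{2\pi\sqrt{1-v^8}}\,u^{-2}e^{-u^2/(1+v^4)}.
\]
If $\theta=1$, the same holds with an additional factor $1/2$.

(ii). If $1<\theta<L^2/4$, then
\[
P(u)\sim c_L\,\theta^{(d-1)/2}u^{-3}\exp\Big(-\frac{u^2}2-\frac{u^2}{(1+v)^2}\Big),
\]
where
\[
c_L=\frac{4v^2\theta^3}{(2\pi)^{3/2}(\theta-1)(1-v^2)\sqrt{1-v^4}}
\Big(1+\frac{(\theta-1)\sigma_L^2}{L^2/4-\theta}\Big)^{-1/2}.
\]

(iii). If $1<\theta=L^2/4$, then the first formula in (ii) holds with $u^{-7/2}$ in place of $u^{-3}$ and with $c_L$ as in Corollary \ref{cor:an}.
\end{korr}

\section{Proofs of Main Results}

We replace the connection event by an event about maxima over spheres, estimate the error, and then analyse the new event. The theorems are deduced at the end of the section.

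Fix $\eta\in(0,L/4)$ such that $w'>0$ on $[0,2\eta]$ and $w'<0$ on $[L-2\eta,L]$. Every smaller $\eta>0$ has the same property, and
\begin{equation}\label{eq:eta}
\Lambda\setminus\{0,L\}\subset(2\eta,L-2\eta).
\end{equation}
Let $M(r)=\max_{S_r}X$, with $M(0)=X(0)$. For $x\in\R$ put
\[
A_u=\{M(r)>u\text{ for all }r\in[0,L-\eta]\},\qquad
H_u(x)=A_u\cap\{X(b)>u+x/u\}.
\]
Let $B$ be the closed ball of radius $L$ around $0$. For $\delta>0$ define
\begin{gather*}
\cG_u=\{\|X/u-f\|_{C^2(B)}<\delta\},\qquad
\cG_u^*=\bigcup_{O\in O(d)}\{\|(X\circ O)/u-f\|_{C^2(B)}<\delta\},\\
W_u=\{M(r)\ge u-1\text{ for all }r\in\Lambda\},\\
r_\delta(u)=\pk{W_u\setminus\cG_u^*}+\pk{(W_u\cap\{X(b)\ge u-1\})\setminus\cG_u}.
\end{gather*}
By \eqref{eq:eta}, we have $H_u(x)\subset W_u\cap\{X(b)\ge u-1\}$ for $u\ge|x|$.

A path from $0$ to $S_L$ meets every sphere $S_r$, $r\le L$. Lemma \ref{lem:ridge}(iv) below gives a converse on $\cG_u$ and, after a rotation, on $\cG_u^*$. Hence for small $\delta$
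\begin{gather}
H_u(0)\cap\cG_u\subset\{0\con b\}\subset H_u(0),\label{eq:sand1}\\
A_u\cap\{M(L)>u\}\cap\cG_u^*\subset\{0\con S_L\}\subset A_u\cap\{M(L)>u\}.\label{eq:sand2}
\end{gather}
In each line the two outer events differ in probability by at most $r_\delta(u)$.

\subsection{Analysis of $r_\delta(u)$}

Projecting a path onto a segment to bound its capacity is a known device; see \cite{AMS,MS}. We also need the case of equality.

\begin{lem}\label{lem:LDP}
For every $\delta>0$
\[
\limsup_{u\to\infty}\frac{\ln r_\delta(u)}{u^2}<-\frac{C_L}2=\lim_{u\to\infty}\frac{\ln p(u)}{u^2}.
\]
\end{lem}

{\bf Proof:} Regard $X$ as a Gaussian element of $C^2(B)$, with Cameron--Martin space $\cH$. Then $\|f\|_\cH^2=\cE(\mu)=C_L$. The set
\[
F=\Big\{g\in C^2(B):\max_{S_r}g\ge1\text{ for all }r\in\Lambda\Big\}
\]
is closed. Given $g\in F\cap\cH$, choose measurably $y(r)\in S_r$ with $g(y(r))\ge1$, $r\in\Lambda$, and put $f_y=\int R(|\cdot-y(r)|)\,\mu(dr)$. Since $|r-t|\le|y(r)-y(t)|\le2L$, \eqref{eq:mono} gives
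\[
\|f_y\|_\cH^2=\iint R(|y(r)-y(t)|)\,\mu(dr)\mu(dt)\le C_L.
\]
Therefore
\[
C_L\le\int g(y(r))\,\mu(dr)=\langle g,f_y\rangle_\cH\le\sqrt{C_L}\,\|g\|_\cH,
\]
that is, $\|g\|_\cH^2\ge C_L$.

Suppose that equality holds. Then $g=f_y$ and $\|f_y\|_\cH^2=C_L$. As $L$ is an atom of $\mu$, the strict part of \eqref{eq:mono} forces $|y(r)-y(L)|=L-r$ for $\mu$-a.e.\ $r>0$. Thus $y(r)=ry(L)/L$ for $\mu$-a.e.\ $r$, and $g\circ O=f$ for any $O\in O(d)$ with $Ob=y(L)$. If in addition $g(b)\ge1$, we may choose $y(L)=b$, and then $g=f$.

Consider the closed sets
\begin{align*}
F_1&=\{g\in F:\|g\circ O-f\|_{C^2(B)}\ge\delta/2\text{ for all }O\in O(d)\},\\
F_2&=\{g\in F:g(b)\ge1,\ \|g-f\|_{C^2(B)}\ge\delta/2\}.
\end{align*}
By the above and the compactness in (G1), the infimum of $\|g\|_\cH^2$ over each of them exceeds $C_L$. For large $u$, the two events in $r_\delta(u)$ imply $X/(u-1)\in F_1$ and $X/(u-1)\in F_2$, respectively. The strict inequality now follows from (G1).

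Finally, the open set $\{g:\min_{0\le s\le L}g(se)>1\}$ is contained in $F$ and contains $(1+\vn)f$ for all $\vn>0$. This gives the limit for $p(u)$. \QED

\subsection{Analysis of $H_u(x)$}\

\underline{\it The ridge.} The following lemma is deterministic.

\begin{lem}\label{lem:ridge}
There is $c>0$ with the following property. For every $\vn\in(0,1)$ and all sufficiently small $\delta>0$, on $\cG_u$:
\begin{itemize}
\item[(i)] $\xi'\ge cu$ on $[0,2\eta]$ and $\xi'\le-cu$ on $[L-2\eta,L]$.
\item[(ii)] The function $h$ is defined and continuous on $[\eta,L]$. On this interval $|u\lambda h-G|\le\vn|G|$ and
\[
(1-\vn)\frac{|G|^2}{2u\lambda}\le M-\xi\le(1+\vn)\frac{|G|^2}{2u\lambda}.
\]
\item[(iii)] For $0\le a\le2\delta u$, the surface area of $\{y\in S_L:X(y)>M(L)-a\}$ lies between $1-\vn$ and $1+\vn$ times
\[
\frac1{\Gamma(\beta+1)}\Big(\frac{2\pi a}{u\lambda(L)}\Big)^\beta.
\]
\item[(iv)] $A_u\cap\{M(L)>u\}$ implies $0\con S_L$, and $H_u(0)$ implies $0\con b$.
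\end{itemize}
\end{lem}

{\bf Proof:} Part (i) follows from the choice of $\eta$. For the rest, use the coordinates
\[
\Phi(r,z)=\big(\sqrt{r^2-|z|^2},z\big)\in S_r,\qquad z\in\R^{d-1},\ |z|<r,
\]
and write $\tilde f=f\circ\Phi$, $\tilde X=X\circ\Phi$. Then $\tilde X(r,0)=\xi(r)$ and $\nabla_z\tilde X(r,0)=G(r)$. We have
\[
|\Phi(r,z)-te|^2=(r-t)^2+\frac tr|z|^2+O(|z|^4),\qquad
\frac d{dq}R(\sqrt q)=-\frac12k(\sqrt q).
\]
It follows that $\nabla_z^2\tilde f(r,0)=-\lambda(r)\mathrm{Id}$. Also $\partial_r\tilde f(r,0)=w'(r)$.

Let $\vn'\in(0,1/2)$. Choose $\rho\in(0,\eta/2)$ so small that the following hold on $U=[\eta,L]\times\{|z|\le\rho\}$: we have $\|\nabla_z^2\tilde f+\lambda\mathrm{Id}\|\le\vn'\lambda/2$; we have $\partial_r\tilde f<0$ for $r\ge L-\eta$; and the area element of $\Phi(L,\cdot)$ lies in $[1,1+\vn']$.

If $0<r\le L$ and $y\in S_r\setminus\{re\}$, then $|y-te|\ge|r-t|$ for all $t\in[0,L]$, with strict inequality at the atom $t=L$. Hence $f(y)<w(r)$ by \eqref{eq:mono}. By compactness there is $c_1>0$ such that $f\le w(r)-5c_1$ on $S_r$ outside the cap $\Phi(r,\{|z|<\rho\})$, for all $r\in[\eta,L]$.

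Take $\delta\le c_1$ so small that on $\cG_u$
\begin{equation}\label{eq:hess}
\|\nabla_z^2\tilde X+u\lambda\mathrm{Id}\|\le\vn'u\lambda\ \text{ on }U,\qquad
\partial_r\tilde X<0\ \text{ on }U\cap\{r\ge L-\eta\}.
\end{equation}
On $S_r$ outside the cap we then have $X<\xi(r)-3\delta u$. So the maximum over $S_r$ is attained inside the cap. The maximizer is unique by strict concavity, and hence continuous in $r$. Expanding around it, we get from \eqref{eq:hess}
\begin{gather}
|G(r)-u\lambda(r)h(r)|\le\vn'u\lambda(r)|h(r)|,\label{eq:t1}\\
\Big|M(r)-\tilde X(r,z)-\frac{u\lambda(r)}2|z-h(r)|^2\Big|
\le\vn'\frac{u\lambda(r)}2|z-h(r)|^2,\qquad|z|\le\rho.\label{eq:t2}
\end{gather}
For $\vn'$ small in terms of $\vn$, \eqref{eq:t1} and \eqref{eq:t2} at $z=0$ give (ii).

The set in (iii) lies in the cap and does not reach its boundary. By \eqref{eq:t2}, in the coordinate $z$ it lies between the open balls with centre $h(L)$ and squared radii $2a/((1\pm\vn')u\lambda(L))$. The unit ball of $\R^{d-1}$ has volume $\pi^\beta/\Gamma(\beta+1)$, so (iii) follows.

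For (iv), suppose that $A_u$ holds and $M(L)>u$. By \eqref{eq:hess}, $M(r)\ge\tilde X(r,h(L))\ge M(L)>u$ for $r\in[L-\eta,L]$. Go from $0$ to $\eta e$ along the axis, where $\xi$ increases. Continue along $\Phi(\eta,th(\eta))$, $0\le t\le1$, where $X\ge\xi(\eta)$ by concavity. Then follow $\Phi(r,h(r))$, $\eta\le r\le L$. This path stays in $\{X>u\}$ and ends on $S_L$. If $X(b)>u$, concavity allows us to extend it to $b$ along $\Phi(L,th(L))$. \QED

\underline{\it Perturbation of the barrier.} For $g\in C[0,L]$ let
\[
\Sigma_u(g)=\{\xi(s)>u-g(s)/u\text{ for all }s\in[0,L]\},\qquad
\phi_u(g)=\ln\frac{\pk{\Sigma_u(g)}}{p(u)}.
\]
For constant $g$, part (i) of the next lemma is the known exponential limit for the overshoot of a Gaussian minimum; see \cite{HN,DHN}.

\begin{lem}\label{lem:barrier}
(i). For every $g\in C[0,L]$ we have $\phi_u(g)\to\int g\,d\mu$ as $u\to\infty$.

(ii). There are numbers $\vn_u\to0$ such that
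\[
\phi_u(g)\le\int g\,d\mu+\vn_u\|g\|_{C^1}\qquad\text{for all }g\in C^1[0,L].
\]
\end{lem}

{\bf Proof:} We first show that
\begin{equation}\label{eq:liminf}
\liminf_{u\to\infty}\phi_u(g)\ge\int g\,d\mu,\qquad g\in C[0,L].
\end{equation}
Let $g_\nu=\int R(\cdot-t)\,\nu(dt)$ for a finite signed measure $\nu$ on $[0,L]$. By the Cameron--Martin formula,
\[
e^{\phi_u(g_\nu)}=\E{\exp\Big(\frac1u\int\xi\,d\nu-\frac{\cE(\nu)}{2u^2}\Big)\ \Big|\ \Sigma_u(0)}.
\]
By Lemma \ref{lem:LDP}, given $\Sigma_u(0)$ we have $\|\xi/u-w\|_\infty\to0$ in probability. The exponent thus converges in probability to $\int w\,d\nu=\int g_\nu\,d\mu$, which proves \eqref{eq:liminf} for $g_\nu$. A signed measure that annihilates all $g_\nu$ has zero energy, so these functions are dense in $C[0,L]$ by \eqref{eq:energy}. For general $g$ and $\vn>0$ choose $\nu$ with $g-\vn\le g_\nu\le g$. Since $\phi_u$ is non-decreasing, \eqref{eq:liminf} follows.

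The function $\phi_u$ is finite everywhere, because the support of $\xi$ contains all multiples of $w\ge1$. It is concave by (G2). It is locally bounded by monotonicity, hence continuous, and $\phi_u(0)=0$. By the Hahn--Banach and Riesz theorems there is a finite signed measure $\nu_u$ such that
\begin{equation}\label{eq:tangent}
\phi_u(g)\le\int g\,d\nu_u\qquad\text{for all }g\in C[0,L].
\end{equation}
As $\phi_u(g)\ge0$ for $g\ge0$, the measure $\nu_u$ is non-negative. Applying \eqref{eq:liminf} and \eqref{eq:tangent} to both $g$ and $-g$, we find that $\int g\,d\nu_u\to\int g\,d\mu$. This proves (i). The masses of $\nu_u$ stay bounded, and the unit ball of $C^1[0,L]$ is relatively compact in $C[0,L]$. So the convergence $\int g\,d\nu_u\to\int g\,d\mu$ is uniform on that ball, and \eqref{eq:tangent} gives (ii). \QED

\underline{\it Finiteness of $D_L$.} Put
\[
V=\int\frac{|G(s)|^2}{2\kappa(s)}\,\mu^\circ(ds).
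\]

\begin{lem}\label{lem:det}
The operator $Q$ is positive semi-definite, with $\operatorname{tr}Q=k(0)\int\kappa^{-1}d\mu^\circ$ and $\|Q\|<1$. If $a\ge0$ and $a\|Q\|<1$, then
\[
\E{e^{aV}}=\det(\mathrm{Id}-aQ)^{-\beta}<\infty.
\]
Under the probability measure $D_L^{-1}e^V\,d\mathbb P$, the process $G$ has the law of $G^*$.
\end{lem}

{\bf Proof:} The kernel of $Q$ with respect to $\pi_L$ is $k(s-t)/(\kappa(s)\kappa(t))$. Thus $Q$ is the covariance operator in $L^2(\pi_L)$ of each component of $G/\kappa$, which gives positive semi-definiteness and the trace. The kernel is symmetric and positive, and
\[
(Q1)(s)=1-m\,\frac{k(s)+k(L-s)}{\kappa(s)}
\]
has maximum less than $1$ on $[0,L]$. The Schur test yields $\|Q\|<1$.

Let $q_j$ be the positive eigenvalues of $Q$, with orthonormal eigenfunctions $\psi_j$. The variables $N_{ij}=q_j^{-1/2}\langle G_i/\kappa,\psi_j\rangle$ are independent and standard normal, and $V=\frac12\sum_{i,j}q_jN_{ij}^2$. This gives the formula for $\E{e^{aV}}$.

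The density $e^V/D_L$ changes the variance of $N_{ij}$ to $(1-q_j)^{-1}$. It leaves unchanged the part of $G$ that is independent of these variables. Since $\E{G_i(s)N_{ij}}=q_j^{-1/2}\langle k(s-\cdot)/\kappa,\psi_j\rangle$, and $k(s-\cdot)/\kappa$ is orthogonal to $\ker Q$, the new covariance is \eqref{eq:kstar}. \QED

\underline{\it Conditioning on the transversal gradient.} We can now prove the central estimate.

\begin{prop}\label{prop:key}
For every $x\in\R$, as $u\to\infty$,
\[
\frac{\pk{H_u(x)\mid G}}{p(u)}\longrightarrow e^{V-mx}\qquad\text{in }L^1(\mathbb P).
\]
\end{prop}

{\bf Proof:} Take $C^1$ functions $\chi,\chi_L:[0,L]\to[0,1]$ as follows. The function $\chi$ equals $1$ on $[2\eta,L-2\eta]$ and vanishes outside $(\eta,L-\eta)$. The function $\chi_L$ vanishes on $[0,L-\eta]$, and $\chi_L(L)=1$. Fix $\vn\in(0,1)$ with $(1+\vn)\|Q\|<1$, take $\delta$ as in Lemma \ref{lem:ridge}, and put
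\[
g_\pm=(1\pm\vn)\chi\frac{|G|^2}{2\lambda}-x\chi_L.
\]
By \eqref{eq:lk} and \eqref{eq:eta}, with a constant $c_x$,
\begin{equation}\label{eq:gpm}
\int g_\pm\,d\mu=(1\pm\vn)V-mx,\qquad\|g_\pm\|_{C^1}\le c_x(1+\|G\|_{C^1}^2).
\end{equation}
We claim that for all large $u$
\begin{equation}\label{eq:incl}
\Sigma_u(g_-)\cap\cG_u\subset H_u(x),\qquad H_u(x)\cap\cG_u\subset\Sigma_u(g_+).
\end{equation}

Suppose that $\Sigma_u(g_-)\cap\cG_u$ holds. On $[0,\eta]$ we have $M\ge\xi>u$. On $[\eta,L-\eta]$, Lemma \ref{lem:ridge}(ii) gives $M\ge\xi+g_-/u>u$. Finally $\xi(L)>u+x/u$. This is the first inclusion.

Suppose that $H_u(x)\cap\cG_u$ holds. On $[2\eta,L-2\eta]$, Lemma \ref{lem:ridge}(ii) gives $\xi+g_+/u\ge M>u$. On $[0,2\eta]$ we have $g_+\ge0$ and $\xi\ge\xi(0)>u$. On $[L-2\eta,L]$ the function $\xi-x\chi_L/u$ decreases for large $u$, by Lemma \ref{lem:ridge}(i). So on that interval $\xi+g_+/u\ge\xi(L)-x/u>u$. This is the second inclusion.

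Since $\xi$ and $G$ are independent, $\pk{\Sigma_u(g_\pm)\mid G}=p(u)e^{\phi_u(g_\pm)}$. On $\Sigma_u(g_-)\cap\{\|g_-\|_\infty\le u\}$ we have $\min\xi>u-1$, so this event is contained in $W_u\cap\{X(b)\ge u-1\}$. Hence \eqref{eq:incl} implies
\begin{equation}\label{eq:squeeze}
e^{\phi_u(g_-)}\ind(\|g_-\|_\infty\le u)-\Delta_u
\le\frac{\pk{H_u(x)\mid G}}{p(u)}\le e^{\phi_u(g_+)}+\Delta_u,
\end{equation}
where $\Delta_u\ge0$ and $\E{\Delta_u}\le r_\delta(u)/p(u)\to0$ by Lemma \ref{lem:LDP}.

By Lemma \ref{lem:barrier}(i), $e^{\phi_u(g_\pm)}\to e^{(1\pm\vn)V-mx}$ almost surely. By Lemma \ref{lem:barrier}(ii) and \eqref{eq:gpm}, for any $a>0$ and all large $u$,
\[
e^{\phi_u(g_\pm)}\le\exp\big((1+\vn)V-mx+a+a\|G\|_{C^1}^2\big).
\]
For small $a$ the right-hand side is integrable, by H\"older's inequality, Lemma \ref{lem:det} and (G3). By dominated convergence, the two bounds in \eqref{eq:squeeze} converge in $L^1$ to $e^{(1\mp\vn)V-mx}$. Therefore
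\[
\limsup_{u\to\infty}\E{\Big|\frac{\pk{H_u(x)\mid G}}{p(u)}-e^{V-mx}\Big|}
\le e^{-mx}\,\E{e^{(1+\vn)V}-e^{(1-\vn)V}}.
\]
Letting $\vn\to0$ completes the proof. \QED

{\bf Proof of Theorem \ref{th:main}:} By \eqref{eq:sand1}, Lemma \ref{lem:LDP} and Proposition \ref{prop:key},
\begin{equation}\label{eq:L1}
\frac{\pk{T>u\mid G}}{p(u)}\longrightarrow e^V\qquad\text{in }L^1(\mathbb P).
\end{equation}
Taking expectations and using Lemma \ref{lem:det}, we obtain $P(u)/p(u)\to D_L<\infty$. The lower bound in \eqref{eq:Dbound} is the inequality $\ln D_L\ge\beta\operatorname{tr}Q$. \QED

{\bf Proof of Theorem \ref{th:arm}:} We recover the tail of $M(L)$ from the mean area of an exceedance set, in the manner of Berman's sojourn method \cite{Ber}. Let $\tau_u=u(M(L)-u)$, and let $\mathcal A_u(x)$ be the surface area of $\{y\in S_L:X(y)>u+x/u\}$. The event $A_u$ is rotation invariant. So Fubini's theorem and Proposition \ref{prop:key} give
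\begin{equation}\label{eq:area}
\E{\mathcal A_u(x)\ind(A_u)}=|S_L|\,\pk{H_u(x)}\sim|S_L|D_Le^{-mx}p(u).
\end{equation}
On $\cG_u^*$ we have $M(L)\le(1+\delta)u$, so $(\tau_u-x)_+/u\le2\delta u$ for large $u$. By Lemma \ref{lem:ridge}(iii), applied to a rotation of $X$, on this event $\mathcal A_u(x)$ lies between $1-\vn$ and $1+\vn$ times
\[
\frac{(\tau_u-x)_+^\beta}{\Gamma(\beta+1)}\Big(\frac{2\pi}{u^2\lambda(L)}\Big)^\beta.
\]
Both $\mathcal A_u(x)$ and $(\tau_u-x)_+$ vanish on $A_u\setminus W_u$ when $u\ge|x|$, and their moments grow at most polynomially in $u$. By H\"older's inequality and the strict inequality in Lemma \ref{lem:LDP}, the expectations of $\mathcal A_u(x)$ and $(\tau_u-x)_+^\beta$ over $A_u\setminus\cG_u^*$ are $o(p(u))$.

Define measures on $\R$ by
\[
n_u(dt)=\frac{\pk{A_u,\ \tau_u\in dt}}{|S_L|\,(m\lambda(L)u^2/(2\pi))^\beta D_L\,p(u)}.
\]
Since $\vn$ is arbitrary, \eqref{eq:area} shows that for every $x\in\R$
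\begin{equation}\label{eq:abel}
\int(t-x)_+^\beta\,n_u(dt)\longrightarrow\frac{\Gamma(\beta+1)}{m^\beta}e^{-mx}
=\int(t-x)_+^\beta\,me^{-mt}\,dt.
\end{equation}
In particular the measures $n_u$ are bounded on each half-line $[y,\infty)$ for large $u$. Moreover, for $y>x$,
\begin{equation}\label{eq:tail}
\int_{t>2y-x}(t-x)^\beta\,n_u(dt)\le2^\beta\int(t-y)_+^\beta\,n_u(dt),
\end{equation}
and the limit of the right-hand side tends to $0$ as $y\to\infty$.

Hence, for any vague limit point $n$ of $n_u$, the integral $\int(t-x)_+^\beta\,n(dt)$ equals the right-hand side of \eqref{eq:abel} for all $x$. If $\beta$ is an integer, differentiating $\beta+1$ times in the sense of distributions gives $n(dt)=me^{-mt}dt$. Otherwise we first integrate against $(x-y)_+^{-1/2}dx$, which replaces $\beta$ by the integer $\beta+1/2$, and reach the same conclusion. Using \eqref{eq:tail} once more, we get $n_u((0,\infty))\to1$. The theorem follows from \eqref{eq:sand2} and Lemma \ref{lem:LDP}. \QED

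{\bf Proof of Theorem \ref{th:law}:} Let $x\ge0$. Lemma \ref{lem:barrier}(i) with $g=-x$ gives $p(u+x/u)/p(u)\to e^{-C_Lx}$. Apply \eqref{eq:L1} at the level $u+x/u$ and use Lemma \ref{lem:det}. For every Borel set $\mathcal B\subset C([0,L],\R^{d-1})$ we obtain
\[
\pk{u(T-u)>x,\ G\in\mathcal B\mid T>u}\longrightarrow e^{-C_Lx}\,\pk{G^*\in\mathcal B}.
\]
Choose $\eta\le r_0$. For every $\delta>0$, Lemma \ref{lem:LDP} shows that $\pk{\cG_u\mid T>u}\to1$. By Lemma \ref{lem:ridge}(ii) and the conditional tightness of $G$, it follows that $\sup_{[r_0,L]}|uh-G/\lambda|\to0$ in conditional probability. This proves the claim. \QED

\section{Appendix}

\subsection{The optimization problem}\

{\bf Proof of Lemma \ref{lem:opt}:} The energy $\cE$ is weakly continuous on the compact set of probability measures on $[0,L]$. By \eqref{eq:energy} it attains a positive minimum $1/C_L$ at some $\nu_0$. Then $\mu=C_L\nu_0$ minimizes $\cE(\nu)-2\nu([0,L])$ over all finite $\nu\ge0$, and $\cE(\mu)=\mu([0,L])=C_L$. Adding a small mass at $s$ shows that $w(s)\ge1$. Since $\int(w-1)\,d\mu=0$, we get \eqref{eq:KKT}.

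If $\tilde\mu$, with potential $\tilde w$, also satisfies \eqref{eq:KKT}, then
\[
\cE(\mu-\tilde\mu)=-\int(w-1)\,d\tilde\mu-\int(\tilde w-1)\,d\mu\le0.
\]
So $\tilde\mu=\mu$. In particular $\mu$ is symmetric about $L/2$.

Let $s_0$ be the smallest point of the support of $\mu$. If $s_0>0$, then \eqref{eq:A} gives $w(0)<w(s_0)=1$, a contradiction. Hence $0$ and $L$ belong to the support, and $w'(0)=\int tk(t)\,\mu(dt)>0$. It follows that $0$ is an isolated point of $\Lambda$, and therefore an atom of $\mu$. The statements about $L$ follow by symmetry. \QED

\subsection{Proof of \eqref{eq:segment}}\label{ss:segment}

We condition on the essential coordinates and rescale them, as in \cite{CS,DHJR}. By the Cameron--Martin formula,
\[
p(u)=e^{-C_Lu^2/2}\,\E{e^{-u\sum_{t\in I}\mu_t\xi(t)}\,\ind\big(\xi+u(w-1)>0\text{ on }[0,L]\big)}.
\]
Condition on $\xi(t)=y_t/u$ for $t\in I$ and on $\xi'(t)=y'_t/\sqrt u$ for $t\in I_2$. Let $\mathbf y$ be the vector of all $y_t$ and $y_t'$, and let $\mathbf y_u$ be the corresponding value of $Y$. The process $Z$ is independent of $Y$. Thus $\xi$ is replaced by $\xi_u=Z+\E{\xi\mid Y=\mathbf y_u}$, and $\|\xi_u-Z\|_{C^2}\le c|\mathbf y|/\sqrt u$ for $u\ge1$. With $U_u=\xi_u+u(w-1)$ we obtain
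\begin{equation}\label{eq:int}
u^\gamma e^{C_Lu^2/2}p(u)=\E{\int\varphi_Y(\mathbf y_u)\,e^{-\sum_{t\in I}\mu_ty_t}\,\ind(U_u>0\text{ on }[0,L])\,d\mathbf y}.
\end{equation}

\underline{\it Domination.} If $U_u>0$, then $y_t>0$ for all $t\in I$. For $t\in I_2$, the function $w\in C^4$ has a minimum at $t$ and $w''(t)=0$. Hence $w(t+s)-1=a_ts^4+o(s^4)$, where $a_t=w^{(4)}(t)/24\ge0$. Evaluating $uU_u$ at $t\pm u^{-1/2}$ gives $|y_t'|\le y_t+\|\xi_u\|_{C^2}+c'$. So for large $u$ the integrand in \eqref{eq:int} vanishes unless all $y_t>0$ and
\[
|\mathbf y|\le c''\Big(1+\sum_{t\in I}y_t+\|Z\|_{C^2}\Big).
\]
On this set it is at most $\varphi_Y(0)e^{-\sum\mu_ty_t}$. This bound is integrable, since $\|Z\|_{C^2}$ has all moments.

\underline{\it Limit of the indicator.} Fix $Z$ and $\mathbf y$ with all $y_t>0$. Outside any neighbourhood of $\Lambda$ we have $U_u>0$ for large $u$. It remains to examine each contact point.

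Near $0$ the function $U_u$ increases for large $u$, and near $L$ it decreases. So it is positive near both endpoints.

Let $t\in K$. Then $Z(t)\ne0$ almost surely. Since $U_u\ge\xi_u$ with equality at $t$, the constraint near $t$ holds for large $u$ if $Z(t)>0$ and fails if $Z(t)<0$.

Let $t\in I_1$. By Taylor's formula, the minimum of $uU_u$ over a small neighbourhood of $t$ converges to $y_t-Z'(t)^2/(2w''(t))$.

Let $t\in I_2$. Then $z_t=Z''(t)/2\ne0$ almost surely. Locally uniformly in $\sigma$,
\[
uU_u(t+\sigma/\sqrt u)\longrightarrow\Pi_t(\sigma):=y_t+y_t'\sigma+z_t\sigma^2+a_t\sigma^4.
\]
If $\inf\Pi_t<0$, the constraint fails for large $u$. If $\inf\Pi_t>0$, then $a_t>0$ or $z_t>0$. In that case $\Pi_t(\sigma)-\vn\sigma^2-\vn a_t\sigma^4$ is positive on $\R$ for small $\vn>0$. For large $u$ it is a lower bound for $uU_u(t+\sigma/\sqrt u)$ on a fixed neighbourhood of $t$, so the constraint holds there.

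The borderline values of $y_t$ form a null set. Dominated convergence in \eqref{eq:int}, followed by integration in the variables $y_t$, gives \eqref{eq:segment} with $c_L<\infty$. The vector $(Z(t),t\in K;\ Z''(t),t\in I_2)$ is non-degenerate. With positive probability all its entries are positive, and then all $J_t>0$. Hence $c_L>0$. \QED

\subsection{Analysis of the Bargmann--Fock case}\

{\bf Proof of Corollary \ref{cor:BF}:} Here $k=R$, so $\kappa=w=1$ on $\Lambda$. By \eqref{eq:Dbound}, $\ln D_L\ge\beta(C_L-2m)$. We have $m\le w(0)=1$. Taking the uniform distribution in \eqref{eq:log} shows that $C_L\ge L/\sqrt{2\pi}$. This proves the first claim.

For the rest we verify that $\mu=m(\delta_0+\delta_L)+m'\delta_{L/2}$, where
\[
(m,m')=\Big(\frac1{1+v^4},\,0\Big)\ \text{ if }\theta\le1,\qquad
(m,m')=\Big(\frac1{2v\theta},\,1-\frac1\theta\Big)\ \text{ if }1<\theta\le\frac{L^2}4.
\]
Direct substitution shows that the potential $w$ of this measure equals $1$ at its atoms. Furthermore,
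\[
e^{s^2/2}\big(w(L/2+s)-1\big)=m'+\sum_{n\ge0}\frac{\alpha_n-1}{2^nn!}s^{2n},\qquad
\alpha_n=\frac{2mv(L^2/4)^n}{(2n-1)!!}.
\]
The sequence $\alpha_n$ is strictly log-concave and tends to $0$. If $\theta\le1$, then $\alpha_0\ge1$, because both inequalities are equivalent to $v+v^2+v^3\ge1$. If $1<\theta\le L^2/4$, then the constant term $m'+\alpha_0-1$ vanishes and $\alpha_1=L^2/(4\theta)\ge1$.

In both cases the non-zero coefficients of the series change sign at most once, from plus to minus. The series vanishes at $s=L/2$, so it is positive on $(0,L/2)$. Thus \eqref{eq:KKT} holds and $\Lambda\subset\{0,L/2,L\}$.

If $\theta\le1$, then $D_L=1$, $I=\{0,L\}$ and $C_L=2/(1+v^4)$. The set $K$ is empty for $\theta<1$ and equals $\{L/2\}$ for $\theta=1$. Corollary \ref{cor:an} gives (i).

If $1<\theta\le L^2/4$, then $Q$ is multiplication by $m'$ on a one-dimensional space. Hence $D_L=\theta^\beta$. Moreover $C_L=1+2/(1+v)^2$ and $w''(L/2)=L^2/(4\theta)-1$. For $\theta=L^2/4$ we have $I_2=\{L/2\}$, which gives (iii). For $\theta<L^2/4$ we have $I_1=\{L/2\}$. The covariance matrix of $Y$ then has determinant $(1-v^4)(1-v^2)^2$, and $Z'(L/2)$ has variance $\sigma_L^2$. Therefore $\E{J_{L/2}}=(1+m'\sigma_L^2/w''(L/2))^{-1/2}$, and (ii) follows. \QED

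\end{document}
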